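\documentclass[english]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathbf{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Robust Recovery for\\ Positive Streams of Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bendory's theorem on positive streams of pulses asserts that a convex program recovers clustered spikes with an error linear in the noise level and exponential in the cluster size $r$. We give a short, self-contained proof in one and two dimensions, with a better dependence on the grid. Bernstein's inequality removes the pulse from the problem, and the dual certificate is then a sum of squares. The original inequality follows, with its explicit constant, for a suitable admissible value of the curvature parameter, and for every admissible value on fine grids. Our separation constant is linear in $r$ and independent of the grid. Counterexamples show that the growth in $r$ and some restriction on the curvature parameter are both necessary.
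\end{abstract}

\section{Introduction}

A fluorescence microscope records point sources of positive intensity, each blurred by the same known pulse. On a grid of step $1/N$, such data are described by
\begin{equation}\label{eq:model}
\y=\g\ast\x+\tilde{\mathbf{n}},\qquad \x\geq0,\qquad\|\tilde{\mathbf{n}}\|_1\leq\delta,
\end{equation}
where $\x\in\ell_1(\Z)$ is unknown and $\g[k]:=\g(k/(N\sigma))$ samples a kernel $\g(t)$ dilated to width $\sigma$. The two-dimensional model is the same with $\Z^2$ in place of $\Z$. The signal is estimated by the convex program
\begin{equation}\label{eq:cvx}
\min_{\tilde{\x}}\|\tilde{\x}\|_1\quad\mbox{subject to}\quad\|\y-\g\ast\tilde{\x}\|_1\leq\delta,\ \ \tilde{\x}\geq0 .
\end{equation}

Donoho \cite{donoho} showed that the stability of super-resolution on a grid is governed by the local density of the spikes. For well separated spikes of either sign, guarantees for convex recovery were obtained by Cand\`es and Fernandez-Granda \cite{cfg} for low-pass data, and by Bendory, Dekel and Feuer \cite{bdf} for localized pulses. Both works build a \emph{dual certificate} by prescribing its values and derivatives on the support. They then control its shape by separate estimates near the spikes and away from them.

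For positive spikes, Morgenshtern and Cand\`es \cite{mc} allowed clusters by multiplying $r$ such certificates; see also \cite{morg}. Their kernels are periodic and band-limited. Bendory \cite{bendory} stated the corresponding theorem for a broad class of pulses, and that theorem is our subject. Another approach, based on Chebyshev systems \cite{eft}, requires more structure of the kernel and measures the error differently.

The obstacle for a general pulse is that a product of combinations of its shifts need not be such a combination. In \cite{bendory} this is handled by Lemma III.3. The proof of that lemma has a gap: a factor depending on the summation index is replaced by its upper bound inside a sum with terms of both signs. We know of no other proof for this class of pulses.

Our argument does not use shifts of $\g$ to interpolate. A slowly varying function is almost unchanged when averaged against a non-negative pulse, so the data control the error against \emph{every} test function of small bandwidth. We take the test function to be a sum of squares. It then suffices to find, for one grid point at a time, a band-limited function that equals one there and vanishes on the spikes. Its sign and shape elsewhere are irrelevant.

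Throughout, $s:=N\sigma$, brackets indicate integer arguments, and $\langle q,\h\rangle:=\sum_kq(k)\h[k]$. A set is \emph{$L$-separated} if distinct points of it are at least $L$ apart in the maximum norm. For $d=1,2$, let $\B_\Omega$ be the space of real, bounded, continuous functions on $\R^d$ whose distributional Fourier transform is supported in $[-\Omega,\Omega]^d$, in angular frequency. We use three classical facts \cite[Ch.~3]{nik}.
\begin{enumerate}
\item Bandwidths add under multiplication, and $\B_\Omega$ is closed under uniformly bounded pointwise limits.
\item Every $q\in\B_\Omega$ obeys Bernstein's inequality
\[
|q(t+v)-q(t)|\leq\Omega\|v\|_1\|q\|_\infty .
\]
\item The space $\B_\Omega\cap L^2$ is a closed subspace of $L^2$ on which, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pw}
f(t)^2\leq(\Omega/\pi)^d\|f\|_{L^2}^2 .
\end{equation}
\end{enumerate}

Section \ref{sec:main} states the results and relates them to earlier work. Sections \ref{sec:proof1} and \ref{sec:proof2} contain the proofs in one and two dimensions. Section \ref{sec:counter}, on which these proofs do not depend, shows that two stronger readings of the original statement are false. Section \ref{sec:concl} concludes.

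\section{Main Results}\label{sec:main}

We keep the hypotheses of \cite{bendory}. The first one limits how many spikes may crowd together.

\begin{defn}
A set $\mathcal{P}\subset N^{-1}\Z$ is \emph{Rayleigh-regular} with parameters $(a,r)$, written $\mathcal{P}\in\mathcal{R}^{idx}(a,r)$, if no open interval of length $a$ contains more than $r$ of its points.
\end{defn}

The second one concerns the pulse.

\begin{defn}\label{def:kernel}
An even function $\g\in\mathcal{C}^3(\R)$ with $\g\geq0$ is a \emph{non-negative admissible kernel} if there are positive constants $C_0,\dots,C_3,\varepsilon,\beta$ for which:
\begin{enumerate}
\item $|\g^{(\ell)}(t)|\leq C_\ell/(1+t^2)$ for all $t$ and $\ell=0,1,2,3$;
\item $\g(t)<\g(\varepsilon)$ when $|t|>\varepsilon$, and $\g^{(2)}(t)\leq-\beta$ when $|t|\leq\varepsilon$.
\end{enumerate}
\end{defn}

Such a kernel has $\g(0)>0$. Put $\gamma:=\max\{N\sigma,\varepsilon^{-1}\}$. Theorem II.4 of \cite{bendory} asserts that there is $\nu>0$ with the following property. If $\supp(\x)\in\mathcal{R}^{idx}(\nu\sigma,r)$, where $\supp(\x):=\{k/N:\x[k]\neq0\}$, and $N\sigma>2^{-1-1/(2r)}\sqrt{\beta/\g(0)}$, then the solution of (\ref{eq:cvx}) obeys
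\begin{equation}\label{eq:original}
\|\hat{\x}-\x\|_1\leq C(\g,r,\nu)\gamma^{2r}\delta,
\end{equation}
with
\begin{equation}\label{eq:C}
\begin{split}
C(\g,r,\nu):={}&4^{r+1}(2^r-1)\Big(C_0\Big(1+\frac{\pi^2}{6\nu^2}\Big)\Big)^{r-1}\\
&\cdot\Big(\frac{\g(0)}{\beta}\Big)^r\Big(\frac{6\nu^2}{3\g(0)\nu^2-2\pi^2C_0}\Big)^r .
\end{split}
\end{equation}
We prove it in the following form, in which all dependencies are explicit.

\begin{thm}\label{th:main}
Let $\g$ be a non-negative admissible kernel, and set
\[
A:=\varepsilon+\frac{2^{10}\pi C_0}{\varepsilon\g(0)},\qquad\beta_0:=\frac{\g(0)}{(15A)^2}.
\]
Let $r\geq1$, $\nu\geq Ar$ and $N,\sigma>0$. Suppose that (\ref{eq:model}) holds with $\supp(\x)\in\mathcal{R}^{idx}(\nu\sigma,r)$. Then every feasible point $\hat{\x}$ of (\ref{eq:cvx}), and so every solution, satisfies
\begin{equation}\label{eq:new}
\|\hat{\x}-\x\|_1\leq\frac{(60A)^{2r}}{\varepsilon\g(0)}\,\gamma^{2r-1}\delta .
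\end{equation}
In particular, (\ref{eq:original}) holds with the constant (\ref{eq:C}) whenever
\begin{equation}\label{eq:cond}
\varepsilon\gamma\geq(\beta/\beta_0)^r .
\end{equation}
\end{thm}

\begin{rem}
Definition \ref{def:kernel} does not determine $\beta$: any smaller positive value is admissible too, and $\beta_0$ does not depend on it. Thus every admissible kernel has an admissible $\beta\leq\beta_0$. For this choice (\ref{eq:cond}) is automatic, since $\varepsilon\gamma\geq1$, and we obtain the statement of \cite{bendory} for all $r$, $N$ and $\sigma$. If a larger $\beta$ is prescribed, we obtain it for all sufficiently large $N\sigma$.

One might read the original statement as claiming (\ref{eq:original}) for every admissible $\beta$ on every permitted grid, or with $\nu$ independent of $r$. We prove neither reading, because both are false (Proposition \ref{prop:counter}). The argument in \cite{bendory} itself needs $\nu$ to grow with both $r$ and $N\sigma$.
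\end{rem}

In the plane, regularity is defined through a partition, as in \cite{mc,bendory}.

\begin{defn}
A set $\mathcal{P}\subset N^{-1}\Z^2$ belongs to $\mathcal{R}_2^{idx}(a,r)$ if it is a disjoint union of $r$ sets, each of which is $a$-separated.
\end{defn}

The hypotheses on the kernel below hold for every two-dimensional admissible kernel of \cite{bendory}, so the next result contains Theorem II.8 of that paper.

\begin{thm}\label{th:main2}
Let $\g_2$ be continuous on $\R^2$, with $\g_2(0)>0$ and $0\leq\g_2(t)\leq C_{0,0}(1+\|t\|_2^2)^{-3/2}$. There is $A_2=A_2(\g_2)$ such that the following holds for the two-dimensional model with kernel $\g_2$. If $\nu\geq A_2r$, $N\sigma\geq1$ and $\supp(\x)\in\mathcal{R}_2^{idx}(\nu\sigma,r)$, then every feasible point $\hat{\x}$ of (\ref{eq:cvx}) satisfies
\[
\|\hat{\x}-\x\|_1\leq K(\g_2,r)(N\sigma)^{2r-2}\delta,
\]
where $K(\g_2,r)$ depends only on $\g_2$ and $r$.
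\end{thm}

Before turning to the proofs, we record what is simplified and what is borrowed.
\begin{itemize}
\item The proofs in \cite{bendory,mc} rest on the certificates of \cite{bdf,cfg}. These require a block system for values and derivatives, Schur complement estimates, bounds on three derivatives of a kernel, and an analysis of near and far regions. None of this is needed here. We invert one diagonally dominant matrix, and the pulse enters only through its mass and its tail. The exponent of $N\sigma$ in \cite{bendory} also drops by one in each dimension.
\item Splitting the support into separated classes, multiplying over the classes, and matching the sign of the error are ideas from \cite{mc}. The spectrum equalization used there for band-limited kernels serves the same purpose as our Lemma \ref{lem:low}. The absorption argument by which we prove that lemma is familiar from Beurling's work on sampling.
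\item Band-limited interpolation was applied to super-resolution in \cite{donoho}. Products of Lagrange interpolants, and the factorial gain on a grid, appear in the singular value estimates of Li and Liao \cite{liliao} and Li \cite{li}. Our sum of squares is the noise-space function of MUSIC \cite{schmidt}, which Kunis, Peter, R\"omer and von der Ohe \cite{kunis} turned into a dual certificate for trigonometric moments. That feasibility alone can suffice for positive signals is a theme of \cite{eft}.
\end{itemize}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof1}

The first lemma says that the data control every test function of small bandwidth. It is the only step that involves the pulse.

\begin{lem}\label{lem:low}
Let $\Omega:=8\pi/(As)$. For all $\h\in\ell_1(\Z)$ and $q\in\B_\Omega$,
\[
|\langle q,\h\rangle|\leq\frac{2}{\g(0)\varepsilon\gamma}\|q\|_\infty\|\g\ast\h\|_1 .
\]
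\end{lem}

\begin{proof}
Since $\g$ is non-negative, and concave on $[-\varepsilon,\varepsilon]$, we have $\g(t)\geq\g(0)(1-|t|/\varepsilon)_+$. The trapezoidal rule overestimates the integral of a convex function, so $\sum_j(1-|j|/a)_+\geq\max\{1,a\}$ for $a>0$. Hence
\[
G:=\sum_j\g[j]\geq\g(0)\max\{1,\varepsilon s\}=\g(0)\varepsilon\gamma .
\]
With $R:=1/(4\Omega)\geq32C_0s/(\varepsilon\g(0))$, the tail satisfies
\[
\sum_{|j|>R}\g[j]\leq C_0s^2\sum_{|j|>R}\frac1{j^2}\leq\frac{4C_0s^2}{R}\leq\frac G8 .
\]

Let $\mu\leq\|\h\|_1$ be the supremum of $|\langle q,\h\rangle|$ over all $q\in\B_\Omega$ with $\|q\|_\infty\leq1$. For such $q$,
\[
G\langle q,\h\rangle=\langle q,\g\ast\h\rangle+\sum_j\g[j]\,\langle q-q(\cdot+j),\h\rangle .
\]
The function $q-q(\cdot+j)$ is again in $\B_\Omega$. Its norm is at most $2$, and by Bernstein's inequality at most $1/4$ if $|j|\leq R$. Therefore
\[
G\mu\leq\|\g\ast\h\|_1+G\cdot\frac{\mu}{4}+\frac G8\cdot2\mu,
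\]
that is, $\mu\leq2\|\g\ast\h\|_1/G$.
\end{proof}

We now build the test function. For $L>0$ let
\[
\psi(t):=\frac{\sin(\pi t/L)}{\pi t/L}.
\]
Both $\psi(t)$ and $t\psi(t)$ belong to $\B_{\pi/L}$, and
\begin{equation}\label{eq:psi}
|\psi(t)|\leq1,\qquad|t\psi(t)|\leq L/\pi,\qquad\|\psi\|_{L^2}^2=L .
\end{equation}

\begin{lem}\label{lem:interp}
Any bounded real function $v$ on an $L$-separated set $\T\subset\R$ extends to some $u\in\B_{2\pi/L}$ with $\|u\|_\infty\leq4\|v\|_\infty$.
\end{lem}

\begin{proof}
The matrix $(\psi^2(\tau-\tau'))_{\tau,\tau'\in\T}$ has unit diagonal, and its off-diagonal row sums are at most $2\sum_{n\geq1}(\pi n)^{-2}=1/3$. By the Neumann series it has an inverse on $\ell_\infty(\T)$ of norm at most $3/2$. So $v$ is interpolated by $u:=\sum_\tau a_\tau\psi^2(\cdot-\tau)$ with $|a_\tau|\leq\frac32\|v\|_\infty$. Setting aside the nearest point on each side of $t$, we get $\sum_\tau\psi^2(t-\tau)\leq2+1/3$, and the bound follows.
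\end{proof}

\begin{lem}\label{lem:cert}
Let $\T\subset\Z$ be a disjoint union of $L$-separated sets $\T_1,\dots,\T_r$, and put $D:=(3+7L/r)^r$. There is $q\in\B_{8\pi r/L}$ such that
\[
q=0\ \mbox{on }\T,\qquad q\geq1\ \mbox{on }\Z\setminus\T,\qquad0\leq q\leq4rD^2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal{V}$ be the Hilbert space of all $f\in\B_{4\pi r/L}\cap L^2$ that vanish on $\T$, and let $\{e_n\}$ be an orthonormal basis of it. Define
\begin{equation}\label{eq:q}
q(t):=LD^2\sum_ne_n(t)^2=LD^2\sup_{f\in\mathcal{V},\ \|f\|_{L^2}\leq1}f(t)^2 .
\end{equation}
Then $q$ vanishes on $\T$, and $0\leq q\leq4rD^2$ by (\ref{eq:pw}). As a bounded limit of its partial sums, $q$ lies in $\B_{8\pi r/L}$. It remains to find, for a given integer $k\notin\T$, some $f\in\mathcal{V}$ with $f(k)=1$ and $\|f\|_{L^2}^2\leq LD^2$.

Translate so that $k=0$. Let $d_i$ be the distance from $0$ to $\T_i$ (infinite if $\T_i$ is empty), and relabel so that $d_1\leq\dots\leq d_r$. There are then at least $i$ non-zero integers in $[-d_i,d_i]$, so $d_i\geq i/2$. Lemma \ref{lem:interp} gives $u_i\in\B_{2\pi/L}$ with $u_i(\tau)=1/\tau$ on $\T_i$ and $\|u_i\|_\infty\leq8/i$. Set
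\begin{equation}\label{eq:f}
f(t):=\prod_{i=1}^r\psi^2(t)\big(1-t\,u_i(t)\big).
\end{equation}
This function is in $\B_{4\pi r/L}$, equals $1$ at the origin, and vanishes on $\T$. By (\ref{eq:psi}) and $r^r/r!\leq e^r$,
\[
|f|\leq|\psi|\prod_{i=1}^r\Big(1+\frac{8L}{\pi i}\Big)\leq|\psi|\,\frac{r^r}{r!}\Big(1+\frac{8L}{\pi r}\Big)^r\leq D|\psi| .
\]
Hence $\|f\|_{L^2}^2\leq LD^2$.
\end{proof}

To prove the theorem, let $\hat{\x}$ be feasible and put $\h:=\hat{\x}-\x$. Then $\|\g\ast\h\|_1\leq2\delta$. Also $\h\in\ell_1$, because $G\|\hat{\x}\|_1=\|\g\ast\hat{\x}\|_1\leq\|\y\|_1+\delta$.

Let $\T:=\{k:\h[k]<0\}$ and $L:=Ars$. Since $\hat{\x}\geq0$, we have $\x[k]>0$ on $\T$, so an open interval of length $L$ contains at most $r$ points of $\T$. Taking every $r$th point therefore splits $\T$ into $r$ sets that are $L$-separated. Let $q$ be given by Lemma \ref{lem:cert}. Its bandwidth is $8\pi r/L=\Omega$. The function $2q-1$ equals $-1$ where $\h$ is negative and is at least $1$ at all other integers. Thus Lemma \ref{lem:low} yields
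\begin{equation}\label{eq:final}
\|\h\|_1\leq\langle2q-1,\h\rangle\leq\frac{32rD^2}{\g(0)\varepsilon\gamma}\,\delta .
\end{equation}
As $A\gamma\geq1$, we have $D=(3+7As)^r\leq(10A\gamma)^r$. Together with $32r\leq6^{2r}$, this proves (\ref{eq:new}).

Finally we compare constants. Since $\nu^2\geq A^2\geq2^{12}\pi C_0/\g(0)$, the last fraction in (\ref{eq:C}) has a positive denominator, and so it is at least $2/\g(0)$. Using $C_0\geq\g(0)$ and $2^r-1\geq2^{r-1}$, we get
\[
C(\g,r,\nu)\geq\frac1{\g(0)}\Big(\frac{16\g(0)}{\beta}\Big)^r=\frac{(60A)^{2r}}{\g(0)}\Big(\frac{\beta_0}{\beta}\Big)^r .
\]
Hence (\ref{eq:new}) and (\ref{eq:cond}) imply (\ref{eq:original}). \hfill$\square$

\section{Proof of Theorem \ref{th:main2}}\label{sec:proof2}

We repeat the same three steps with the planar counts.

\emph{Test functions.} By continuity, $\g_2\geq\g_2(0)/2$ on some square $[-a,a]^2$. The interval $[-as,as]$ contains at least $as$ integers, so $G:=\sum_j\g_2[j]\geq cs^2$ with $c:=a^2\g_2(0)/2$. There are $8n$ lattice points with $\|j\|_\infty=n\geq1$. For $R:=128C_{0,0}s/c$ we thus have
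\[
\sum_{\|j\|_\infty>R}\g_2[j]\leq\frac{16C_{0,0}s^3}{R}\leq\frac G8 .
\]
Let $\Omega:=1/(8R)$, so that $\Omega\|j\|_1\leq1/4$ when $\|j\|_\infty\leq R$. The second paragraph of the proof of Lemma \ref{lem:low} now gives
\begin{equation}\label{eq:low2}
|\langle q,\h\rangle|\leq\frac{2}{cs^2}\|q\|_\infty\|\g_2\ast\h\|_1,\qquad q\in\B_\Omega .
\end{equation}

\emph{Interpolation.} Let $\Psi(t):=\psi(t_1)\psi(t_2)$. The open squares of side $L$ centered at the points of an $L$-separated set are disjoint. Comparing areas, for any $t$ the number of its points with $nL\leq\|t-\tau\|_\infty<(n+1)L$ is at most $9$ if $n=0$, and at most $(2n+3)^2-(2n-1)^2\leq24n$ if $n\geq1$. In the latter case $|\Psi(t-\tau)|\leq1/(\pi n)$, and
\[
\sum_{n\geq1}\frac{24n}{(\pi n)^4}<\frac13 .
\]
The proof of Lemma \ref{lem:interp}, with $\Psi^4$ in place of $\psi^2$, therefore extends any bounded $v$ to $u\in\B_{4\pi/L}$ with $\|u\|_\infty\leq\frac32(9+\frac13)\|v\|_\infty=14\|v\|_\infty$.

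\emph{Certificate.} Let $\T\subset\Z^2$ be a union of $L$-separated sets $\T_1,\dots,\T_r$, and translate a given lattice point outside $\T$ to the origin. Extend the two components of $\tau/\|\tau\|_2^2$ from $\T_i$ to obtain $u_i:\R^2\to\R^2$, with each component bounded by $14$. In place of (\ref{eq:f}), take
\[
f(t):=\prod_{i=1}^r\Psi^4(t)\big(1-t\cdot u_i(t)\big)\in\B_{8\pi r/L}.
\]
Again $f(0)=1$ and $f=0$ on $\T$. By (\ref{eq:psi}), $|f|\leq D|\Psi|$ with $D:=(1+9L)^r$, so $\|f\|_{L^2}^2\leq L^2D^2$. As in (\ref{eq:q}), let $q:=L^2D^2\sum_ne_n^2$, where $\{e_n\}$ is an orthonormal basis of the functions in $\B_{8\pi r/L}\cap L^2$ that vanish on $\T$. Then $q\in\B_{16\pi r/L}$ vanishes on $\T$, is at least $1$ on $\Z^2\setminus\T$, and satisfies $0\leq q\leq64r^2D^2$ by (\ref{eq:pw}).

Now put $A_2:=2^{14}\pi C_{0,0}/c$ and $L:=A_2rs$, so that $16\pi r/L=\Omega$. Let $\T$ be the set where $\h:=\hat{\x}-\x$ is negative. It inherits the required partition from the support of $\x$. As in (\ref{eq:final}), the bound (\ref{eq:low2}) gives
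\[
\|\h\|_1\leq\langle2q-1,\h\rangle\leq\frac{512r^2(1+9A_2rs)^{2r}}{cs^2}\,\delta,
\]
which is the assertion for $s\geq1$. \hfill$\square$

\section{Counterexamples}\label{sec:counter}

One family of kernels shows why Theorem \ref{th:main} lets $\nu$ grow with $r$ and includes a condition such as (\ref{eq:cond}). The examples adapt the cancellation arguments behind the lower bounds of \cite{donoho,mc}. For an integer $M$, let
\[
\varphi(t):=\Big(\frac{\sin t}{t}\Big)^2,\qquad\g(t):=\cos^2(\pi Mt)\,\varphi(t).
\]

\begin{prop}\label{prop:counter}
For all large $M$, the kernel $\g$ is non-negative admissible with $C_0=2$, $\beta=M^2$ and $\varepsilon=1/(20M^2)$. Consider the solutions of (\ref{eq:cvx}) for signals with $\supp(\x)\in\mathcal{R}^{idx}(\nu\sigma,r)$.
\begin{enumerate}
\item If $N\sigma$ is an integer and $\nu\leq2r$, then there is no finite $B$ for which $\|\hat{\x}-\x\|_1\leq B\delta$ always holds.
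\item If $r=8$ and $N\sigma=20M^2$, then there is no $\nu>0$ for which (\ref{eq:original}) always holds, although $N\sigma>\sqrt{\beta/\g(0)}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $(1+t^2)\varphi(t)\leq2$, and all derivatives of $\varphi$ and $\g$ decay like $t^{-2}$. As $M\to\infty$, $\g^{(2)}=-(2\pi^2+o(1))M^2$ on $[-\varepsilon,\varepsilon]$. The kernel decreases strictly on $[0,1/(2M)]$. Beyond this interval it is at most $\varphi(1/(2M))=1-(1/12+o(1))M^{-2}$, which is less than $\g(\varepsilon)=1-(\pi^2/400+o(1))M^{-2}$. This proves admissibility.

Let $\h\neq0$ be finitely supported, and suppose that its positive and negative parts $\h_\pm$ both have supports in $\mathcal{R}^{idx}(\nu\sigma,r)$. Put $\y:=\g\ast|\h|/2$ and $\delta:=\|\g\ast\h\|_1/2$. These data arise from either signal $\h_\pm$, with noise $\mp\g\ast\h/2$. The program has the solution $(1-\delta/\|\y\|_1)|\h|/2$, since every feasible point has norm at least $(\|\y\|_1-\delta)/\sum_j\g[j]$. An error bound $B\delta$, applied to both signals, forces
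\begin{equation}\label{eq:two}
\|\h\|_1\leq B\|\g\ast\h\|_1 .
\end{equation}

For the first claim, let $\h[ns]:=(-1)^n$ for $1\leq n\leq2J$, and $\h:=0$ elsewhere. Each of $\h_\pm$ has spikes $2\sigma$ apart, which is allowed when $\nu\leq2r$. The Fourier transform of $\varphi$ is supported in $[-2,2]$ and so vanishes at the odd multiples of $\pi$. By Poisson summation,
\[
\sum_{n\in\Z}(-1)^n\g(t-n)=\cos^2(\pi Mt)\sum_{n\in\Z}(-1)^n\varphi(t-n)=0 .
\]
Now $(\g\ast\h)[k]$ is the part of this sum with $1\leq n\leq2J$, at $t=k/s$. Let $\rho$ be the distance from $t$ to $\{1,2J\}$. For $t\in[1,2J]$, this part equals minus the omitted terms, and is $O(1/(1+\rho))$. For other $t$, it is $O(\min\{1/(1+\rho),J/\rho^2\})$. Hence $\|\g\ast\h\|_1=O(s\log J)$ while $\|\h\|_1=2J$. This contradicts (\ref{eq:two}) as $J\to\infty$.

For the second claim we may now assume $\nu>16$. Then $B:=C(\g,8,\nu)\gamma^{16}=O(M^{16})$, uniformly in $\nu$. Let $\theta:=2\pi M/s=\pi/(10M)$, and let $\h$ be the coefficient sequence of
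\[
H(z):=(1-z)^5(1-e^{i\theta}z)^5(1-e^{-i\theta}z)^5 .
\]
The polynomial $H(-z)=(1+z)^5(1+2z\cos\theta+z^2)^5$ has $16$ positive coefficients. So each of $\h_\pm$ has $8$ spikes, and $\|\h\|_1\geq1$.

Read $z$ as the unit delay and put $\mathbf{w}[k]:=\varphi(k/s)$. The sequence $\g[k]$ is a convex combination of $e^{i\lambda k}\mathbf{w}[k]$ over $\lambda\in\{0,\pm\theta\}$. Convolution with $\h$ replaces the envelope $\mathbf{w}$ of such a term by $H(e^{-i\lambda}z)\mathbf{w}$. Five factors of $H(e^{-i\lambda}z)$ equal $1-z$, and the other ten have the form $(1-z)+\eta z$ with $|\eta|\leq2\theta$. Writing differences as integrals of derivatives gives $\|(1-z)^m\mathbf{w}\|_1\leq s^{1-m}\|\varphi^{(m)}\|_{L^1}$ for $m\geq1$. Therefore
\[
\|\g\ast\h\|_1=O\Big(\sum_{m=5}^{15}\theta^{15-m}s^{1-m}\Big)=O(M^{-18}).
\]
Now (\ref{eq:two}) gives $1=O(M^{-2})$, which is false for large $M$.
\end{proof}

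\begin{rem}
The first obstruction comes from zeros of the Fourier transform $\hat{\g}$. Suppose that an admissible kernel has none, as is the case for the Gaussian and Cauchy kernels. Then for \emph{every} $\nu>0$ and $r$, and all large $s$, our proof gives $\|\hat{\x}-\x\|_1\leq K(\g,r,\nu)s^{2r-1}\delta$. Only Lemma \ref{lem:low} has to be replaced.

Put $W:=8\pi r/\nu$. Wiener's lemma \cite{katz} states that if the Fourier transform of an integrable function has no zeros on a compact interval, then its reciprocal agrees there with the Fourier transform of an integrable function. So there is $w\in L^1$, which we may take real, with $\hat{w}\hat{\g}=1$ on $[-W-1,W+1]$. Given $Q\in\B_W$ with $\|Q\|_\infty\leq1$, let $P\in\B_W$ be its convolution with $w$. Then $Q(t)=\int\g(v)P(t+v)\,dv$. By Bernstein's inequality, the Riemann sum $Q_s(t):=s^{-1}\sum_j\g[j]P(t+j/s)$ satisfies
\[
\|Q-Q_s\|_\infty\leq\frac{\|w\|_{L^1}}{s}\big(\|\g^{(1)}\|_{L^1}+W\|\g\|_{L^1}\big)\leq\frac12
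\]
for large $s$. Moreover $Q_s\in\B_W$ and $\langle Q_s(\cdot/s),\h\rangle=s^{-1}\langle P(\cdot/s),\g\ast\h\rangle$. Taking the supremum over $Q$ as before, we get
\[
|\langle q,\h\rangle|\leq\frac{2\|w\|_{L^1}}{s}\|q\|_\infty\|\g\ast\h\|_1,\qquad q\in\B_{W/s}.
\]
The claim follows as in (\ref{eq:final}), with $L=\nu s$.
\end{rem}

\section{Conclusions}\label{sec:concl}

Robust recovery of a positive stream of pulses follows from two independent facts. A non-negative pulse with a small tail retains the low frequencies of the error. A Rayleigh-regular set is the zero set, on the grid, of a band-limited sum of squares of controlled size. Neither the minimization in (\ref{eq:cvx}) nor the bounds $C_1,C_2,C_3$ on the derivatives of the pulse are used in proving Theorem \ref{th:main}.

The linear growth of $\nu$ in $r$ is optimal over the class of admissible kernels. Our numerical constants, however, were chosen to keep the argument short, and they are large. The best value of $A$ for a given pulse remains to be determined.

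\end{document}
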